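\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ot}{\otimes}
\newcommand{\lora}{\longrightarrow}
\newcommand{\va}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\co}{\mathrm{co}\,B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Commuting Comodules and the Antipode\\ of Hopf Algebras in Braided Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The antipode of a Hopf algebra $B$ in an arbitrary braided category is invertible if and only if the comodules $B\ot N$ and $N\ot B$ are isomorphic, naturally in $N$. For flat Hopf algebras in abelian categories even naturality is superfluous. It follows that the theorems of Ph\`ung H\^o Hai on the antipode of a coquasitriangular central Hopf algebra hold without the bicharacter axioms. We show by examples that the analogous statement for Hopf monads and Hopf algebroids is false.
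\end{abstract}

\section*{Introduction}

The antipode $S$ of a Hopf algebra need not be bijective \cite{tak71}. It is bijective when the Hopf algebra is quasitriangular or coquasitriangular, and then $S^2$ is conjugation by Drinfel'd's element $u$ \cite{drinfeld,radford,doi}. The usual proofs obtain the inverse of $u$ from the hexagon identities for the $R$-matrix. When these identities are not imposed, bijectivity of $S$ is customarily assumed instead, see \cite[\S10.1]{mont} and \cite[Theorems 7.2.1, 7.2.2]{zhang}.

In a braided category a Hopf algebra has no canonical opposite product, so some additional structure is needed even to state such a result. Following the work of Majid \cite{majid}, Ph\`ung H\^o Hai \cite{hai} introduced central Hopf algebras, which do have an opposite product. He proved that a coquasitriangular central Hopf algebra has an invertible antipode, and he computed its square. There are parallel theorems for quasitriangular quasi-Hopf algebras \cite{bn} and for quasitriangular bimonads on categories with duals \cite[\S8]{bv}. All of them assume the hexagon identities. Criteria of another kind rest on finiteness: this is the case for Takeuchi's theorem on finite Hopf algebras in braided categories \cite{tak99}, for Sciandra's recent theorem on noetherian Hopf algebras \cite{sciandra}, and for its braided version \cite{cdx}.

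We show that neither the central structure nor the hexagons are needed, and we replace them by a condition which is also necessary. The antipode of a Hopf algebra $B$ in any braided category is invertible if and only if the regular comodule commutes naturally with all comodules (Theorem \ref{main}). No duals, limits or linear structure are assumed, and the commutation need not be related to the given braiding. The reason is simple. The antipode is a morphism of comodules $S:B^S\lora B$, where $B^S$ is $B$ with a twisted coaction. On coinvariants, $B\ot S$ always induces an isomorphism, whereas $S\ot B$ induces $S$ itself. Over a field the first fact expresses that $S$ is a monomorphism of coalgebras, an observation of Chirv\u asitu \cite[\S2]{chir}.

Hopf algebras in braided categories are examples of Hopf monads \cite{blv}. One may therefore hope for a common extension of our theorem and of the result in \cite{bv}: a one-sided Hopf monad on any monoidal category should be two-sided as soon as its modules form a braided category. We disprove this. It fails even when the base category and the module category are both symmetric and semisimple, and it fails for finite-dimensional Hopf algebroids.

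In Section \ref{sec-inv} we prove the criterion, with formulas for $S^{-1}$ and $S^2$. In Section \ref{sec-central} we apply it to central Hopf algebras and remove the bicharacter axioms from the results of \cite{hai}. In Section \ref{sec-ab} we remove naturality in abelian categories. Over a field, we find that $S$ is bijective exactly when the injective comodules form a two-sided tensor ideal. The counterexamples are constructed in Section \ref{sec-exam}.

\subsection*{Preliminary}

Throughout, $(\C,\ot,I,\tau)$ is a strict braided category, so that
\[
\tau_{X\ot Y,Z}=(\tau_{X,Z}\ot Y)(X\ot\tau_{Y,Z}),\qquad
\tau_{X,Y\ot Z}=(Y\ot\tau_{X,Z})(\tau_{X,Y}\ot Z).
\]
An object and its identity morphism share a letter. The tensor product of coalgebras $C,D$ has the coproduct $\Delta_{C\ot D}=(C\ot\tau_{C,D}\ot D)(\Delta_C\ot\Delta_D)$. We write $\Delta^{(n)}$ for the iterated coproduct with $n+1$ outputs, and $f*g=(f\ot g)\Delta$ when $f$ or $g$ has target $I$.

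We fix a Hopf algebra $(B,m,\eta,\Delta,\va,S)$ in $\C$. The antipode is \emph{not} assumed invertible. The symbol $\tau$ without indices means $\tau_{B,B}$. Recall \cite{majid} that
\begin{equation}\label{anti}
\Delta S=(S\ot S)\tau\Delta,\qquad Sm=m(S\ot S)\tau,\qquad \va S=\va .
\end{equation}
Right $B$-comodules $(M,\delta_M)$ form a monoidal category $\C^B$, with
\begin{equation}\label{tensor}
\delta_{M\ot N}=(M\ot N\ot m)(M\ot\tau_{B,N}\ot B)(\delta_M\ot\delta_N).
\end{equation}
The letter $B$ also denotes the regular comodule. For $X\in\C$, let $X_0$ be $X$ with the trivial coaction $X\ot\eta$. A comodule is \emph{cofree} if it is isomorphic to some $X_0\ot B$; the coaction of the latter is $X\ot\Delta$. For any morphism $p:M\lora X$ in $\C$, the morphism $(p\ot B)\delta_M:M\lora X_0\ot B$ is colinear.

A morphism $x:Y\lora M$ in $\C$ is \emph{coinvariant} if $\delta_Mx=(M\ot\eta)x$. Colinear morphisms carry coinvariant morphisms to coinvariant ones. The coinvariant morphisms into $X_0\ot B$ are exactly those of the form $(X\ot\eta)y$, as one sees by applying $X\ot\va\ot B$ to the defining equation.

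A coalgebra morphism $f:C\lora B$ makes $C$ a comodule, with coaction $(C\ot f)\Delta_C$, and $f$ is then colinear. By \eqref{anti}, $S$ is a coalgebra morphism from $B^{\cop}=(B,\tau\Delta,\va)$ to $B$. We call the resulting comodule $B^S$. Thus
\[
\delta_{B^S}=(B\ot S)\tau\Delta,\qquad\text{and $S:B^S\lora B$ is colinear.}
\]

\section{Invertibility of the antipode}\label{sec-inv}

For a comodule $N$ put $j_N=(N\ot S)\delta_N:N\lora N\ot B$, and consider the colinear morphisms
\begin{align*}
\theta_N&=(N\ot\va\ot B)\delta_{N\ot B}=(N\ot m)(\delta_N\ot B):\ N\ot B\lora N_0\ot B,\\
\theta'_N&=(\va\ot N\ot B)\delta_{B\ot N}=(N\ot m)(\tau_{B,N}\ot B)(B\ot\delta_N):\ B\ot N\lora N_0\ot B .
\end{align*}
All three are natural in $N$. Parts 1) and 3) of the next lemma are standard.

\begin{lem}\label{cofree}
\begin{itemize}
\item[1)] $\theta_N$ is invertible, and $\theta_N^{-1}=(N\ot m)(j_N\ot B)$.
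\item[2)] $\theta'_{B^S}$ is invertible, with inverse $(m\ot B)(B\ot\Delta)\tau^{-1}$.
\item[3)] If $S$ is invertible, then $\theta'_N$ is invertible for every $N$.
\end{itemize}
\end{lem}

\begin{proof}
1) is immediate from the antipode axioms. For 2), use $\delta_{B^S}=\tau(S\ot B)\Delta$ and the naturality of the braiding:
\[
\theta'_{B^S}=(B\ot m)\,\tau_{B\ot B,B}\,(B\ot S\ot B)(B\ot\Delta)
=\tau\,(m\ot B)(B\ot S\ot B)(B\ot\Delta).
\]
By the antipode axioms, $(m\ot B)(B\ot S\ot B)(B\ot\Delta)$ is inverse to $(m\ot B)(B\ot\Delta)$. For 3), equation \eqref{anti} gives
\begin{align*}
(N\ot S)\theta'_N&=\bigl(N\ot m(S\ot S)\bigr)\tau_{B,N\ot B}(B\ot\delta_N)\\
&=\bigl(N\ot m(S\ot S)\bigr)(\delta_N\ot B)\tau_{B,N}
=\theta_N^{-1}(N\ot S)\tau_{B,N}.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{coinv}
\begin{itemize}
\item[1)] The morphism $j_N$ is coinvariant, and every coinvariant $x:Y\lora N\ot B$ satisfies $x=j_N(N\ot\va)x$.
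\item[2)] The morphism $\Delta:B\lora B\ot B^S$ is coinvariant, and every coinvariant $x:Y\lora B\ot B^S$ satisfies $x=\Delta(B\ot\va)x$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma \ref{cofree}, $\theta_N^{-1}(N\ot\eta)=j_N$ and $(\theta'_{B^S})^{-1}(B\ot\eta)=\Delta$. So the coinvariant morphisms are those of the form $j_Ny$, respectively $\Delta y$. Applying $\va$ to the second factor recovers $y$.
\end{proof}

From now on we write $j=j_B$ and $j'=j_{B^S}$. By the definitions and the naturality of $j_N$,
\begin{equation}\label{jj}
(B\ot S)\Delta=j,\qquad (S\ot B)j'=jS,\qquad (\va\ot B)j=S,\qquad(\va\ot B)j'=S^2 .
\end{equation}
The following lemma is the heart of the paper. It involves only the two comodules $B$ and $B^S$.

\begin{lem}\label{key}
Let $c:B\ot B\lora B\ot B$ and $c':B^S\ot B\lora B\ot B^S$ be colinear. Suppose that they have left inverses $d$ and $d'$ in $\C$, and that
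\begin{equation}\label{nat}
c(S\ot B)=(B\ot S)c',\qquad d(B\ot S)=(S\ot B)d' .
\end{equation}
Put $v=(B\ot\va)cj$ and $w=(B\ot\va)d'\Delta$. Then $S$ is invertible and
\[
S^{-1}=wv .
\]
If $c'$ is invertible, then so are $v$ and $w$, and
\begin{equation}\label{square0}
v^{-1}=Sw,\qquad S^2=(\va\ot B)\,d'\Delta\, w^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The morphisms $cj$ and $c'j'$ are coinvariant. By \eqref{jj} and \eqref{nat},
\[
vS=(B\ot\va)c(S\ot B)j'=(B\ot\va S)c'j'=(B\ot\va)c'j'.
\]
Hence Corollary \ref{coinv} gives
\begin{equation}\label{cj}
cj=jv,\qquad c'j'=\Delta vS .
\end{equation}
Applying $(B\ot\va)d'$ to the second equation yields $wvS=\id$. From the first one we get
\[
Swv=(B\ot\va)(S\ot B)d'\Delta v=(B\ot\va)d(B\ot S)\Delta v=(B\ot\va)djv=(B\ot\va)dcj=\id .
\]
Thus $S^{-1}=wv$.

Now let $c'$ be invertible. Then $d'$ is its inverse, hence colinear, so $d'\Delta$ is coinvariant and $d'\Delta=j'w$. Therefore $\Delta=c'j'w=\Delta vSw$, which gives $vSw=\id$. Together with $wvS=Swv=\id$, this shows that $w^{-1}=vS$ and $v^{-1}=Sw$. Finally $(\va\ot B)d'\Delta=(\va\ot B)j'w=S^2w$.
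\end{proof}

\begin{thm}\label{main}
For a Hopf algebra $B$ in a braided category $\C$ the following are equivalent.
\begin{itemize}
\item[a)] The antipode is invertible.
\item[b)] There are isomorphisms of comodules $N\ot B\cong B\ot N$, natural in $N\in\C^B$.
\item[c)] There are colinear morphisms $c_N:N\ot B\lora B\ot N$ with left inverses $d_N$ in $\C$, such that $c_N$ and $d_N$ are natural in $N\in\C^B$.
\end{itemize}
\end{thm}

\begin{proof}
If a) holds, then $(\theta'_N)^{-1}\theta_N$ is an isomorphism as in b), by Lemma \ref{cofree}. Clearly b) implies c). Given c), apply Lemma \ref{key} to $c_B,d_B,c_{B^S},d_{B^S}$. Condition \eqref{nat} is naturality with respect to $S:B^S\lora B$.
\end{proof}

\begin{cor}\label{braided}
If there is a natural isomorphism $M\ot N\cong N\ot M$ on $\C^B$, then $S$ is invertible. In particular this holds if $\C^B$ admits any braiding or coboundary structure.\qed
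\end{cor}

\noindent{\bf Remarks.} Passing to the opposite category, we obtain the same results for right modules. In that version, $c_N$ is a $B$-linear morphism $B\ot N\lora N\ot B$ with a natural right inverse. Reversing the tensor product gives the versions for left modules and comodules. The proofs use only the half-braiding $\tau_{B,-}$, so $B$ may also be a Hopf algebra in the center of an arbitrary monoidal category.

\medskip
Even for ordinary Hopf algebras, the theorem removes a customary hypothesis.

\begin{cor}\label{almost}
Let $B$ be a Hopf algebra over a commutative ring. Suppose that $R\in B\ot B$ has a left or a right inverse, and that $R\Delta(b)=\Delta^{\op}(b)R$ for all $b\in B$. Then $S$ is bijective.
\end{cor}

\begin{proof}
Let $\bar RR=1$. For a right module $N$, the map $B\ot N\lora N\ot B$, $b\ot n\mapsto(n\ot b)R$, is $B$-linear and natural. Multiplication by $\bar R$ followed by the flip is a natural right inverse. So the module version of Theorem \ref{main} applies. If $R\bar R=1$, argue with $B^{\op,\cop}$, which has the same antipode and in which $R$ satisfies the same relation.
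\end{proof}

\section{Quasicommutative structures on central Hopf algebras}\label{sec-central}

Following \cite{hai}, we call $B$ \emph{central} if it is given the structure of an algebra in the center of the monoidal category of coalgebras in $\C$. This provides coalgebra isomorphisms $\si_C:B\ot C\lora C\ot B$, natural in the coalgebra $C$. They satisfy $\si_I=\id$ and $\si_{C\ot D}=(C\ot\si_D)(\si_C\ot D)$, and they commute with $m$ and $\eta$. Put $\si=\si_B$; the opposite product is $m\si$. Naturality with respect to the counit gives
\begin{equation}\label{sieps}
(\va\ot B)\si=B\ot\va,\qquad (B\ot\va)\si^{-1}=\va\ot B .
\end{equation}
We shall also use the following identity from \cite[\S1]{hai}, where it is credited to Schauenburg:
\[
\si(S\ot B)=(B\ot S)\tau\si^{-1}\tau^{-1}.
\]
It is equivalent to $\si^{-1}(B\ot S)=(S\ot B)\tau\si\tau^{-1}$, and so it implies
\begin{equation}\label{schau}
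(\va\ot B)\si^{-1}(B\ot S)=(B\ot\va)\si\tau^{-1}.
\end{equation}

A \emph{quasicommutative structure} on $(B,\si)$ is a morphism $r:B\ot B\lora I$ subject to two axioms:
\begin{description}
\item[CQT1] $m\si*r=r*m$;
\item[CQT3] there is a morphism $r^*$ such that $r^*\si$ is the $*$-inverse of $r$.
\end{description}
The labels are those of \cite{hai}. A coquasitriangular structure has to satisfy in addition the axiom CQT2, the pair of bicharacter equations for $r(m\ot B)$ and $r(B\ot m)$. We do not impose it. Since $\si_C$ is defined only for coalgebras, we shall use Lemma \ref{key} rather than Theorem \ref{main}.

\begin{lem}\label{df}
Let $r$ be a quasicommutative structure, and let $f:C\lora B$ be a coalgebra morphism. Then
\[
d_f=\bigl(\si_C\ot r(B\ot f)\bigr)\Delta_{B\ot C}:B\ot C\lora C\ot B
\]
is an isomorphism of comodules, with inverse $c_f=\bigl(\si_C^{-1}\ot r^*(f\ot B)\bigr)\Delta_{C\ot B}$. Moreover $d_{\id}(B\ot f)=(f\ot B)d_f$.
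\end{lem}

\begin{proof}
By \eqref{tensor}, the coactions on $B\ot C$ and $C\ot B$ are induced by the coalgebra morphisms $m(B\ot f)$ and $m(f\ot B)$. Recall that $\si_C$ and $B\ot f$ are coalgebra morphisms and that $(f\ot B)\si_C=\si(B\ot f)$. This gives the last assertion, and with CQT1 it gives
\[
\delta_{C\ot B}\,d_f=\bigl(\si_C\ot(m\si*r)(B\ot f)\bigr)\Delta_{B\ot C}
=\bigl(\si_C\ot(r*m)(B\ot f)\bigr)\Delta_{B\ot C}=(d_f\ot B)\delta_{B\ot C}.
\]
By CQT3, the $*$-inverse of $r(B\ot f)$ is $r^*\si(B\ot f)=r^*(f\ot B)\si_C$. Hence
\[
d_f^{-1}=\bigl(B\ot C\ot r^*(f\ot B)\si_C\bigr)\Delta_{B\ot C}\,\si_C^{-1}=c_f .\qedhere
\]
\end{proof}

Define $u,u^*:B\lora I$ by
\[
u=r(B\ot S)\Delta S,\qquad u^*=r^*(B\ot S)\Delta .
\]

\begin{thm}\label{central}
Let $(B,\si)$ be a central Hopf algebra with a quasicommutative structure $r$. Then $S$ is invertible, $u$ is the $*$-inverse of $u^*$, and
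\begin{align}
S^{-1}&=(B\ot\va)\,\si_{B^{\cop}}\,(B\ot rj\ot B)\,\Delta^{(2)}\,(u^*\ot S)\Delta,\label{Sinv}\\
S^2&=(u\ot B\ot u^*)(B\ot\si\tau^{-1})\Delta^{(2)}.\label{Ssq}
\end{align}
\end{thm}

\begin{proof}
By Lemma \ref{df}, Lemma \ref{key} applies to $c=c_{\id}$, $d=d_{\id}$, $c'=c_S$, $d'=d_S$. So $S$ is invertible, and it remains to compute $v$ and $w$.

For $g:B\lora I$ put $\ell(g)=(g\ot B)\Delta$. These morphisms are exactly the colinear endomorphisms of $B$. We have $\va\,\ell(g)=g$ and $\ell(g*g')=\ell(g')\ell(g)$.

Observe that $\Delta_{B\ot B^{\cop}}\Delta=(B\ot\tau_{B\ot B,B})\Delta^{(3)}$. By naturality of the braiding, for all $\varphi:B\ot B\lora Y$ and $h:B\ot B\lora I$ we obtain
\begin{equation}\label{slide}
\bigl(\varphi\ot h(B\ot S)\bigr)\Delta_{B\ot B^{\cop}}\Delta=\varphi\,(B\ot hj\ot B)\Delta^{(2)}.
\end{equation}
Taking $\varphi=\si_{B^{\cop}}$ and $h=r$ gives $w=(B\ot\va)\si_{B^{\cop}}(B\ot rj\ot B)\Delta^{(2)}$. Next, $B\ot S$ is a coalgebra morphism from $B\ot B^{\cop}$ to $B\ot B$. So \eqref{slide} with $\varphi=\si^{-1}(B\ot S)$ and $h=r^*$ gives
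\begin{equation}\label{cj2}
cj=\si^{-1}\bigl(B\ot S\,\ell(u^*)\bigr)\Delta .
\end{equation}
By \eqref{sieps} it follows that $v=S\,\ell(u^*)$. Now \eqref{Sinv} is the equation $S^{-1}=wv$.

By \eqref{square0}, the morphism $\ell(u^*)=S^{-1}v$ is invertible, with inverse $SwS$. This inverse is colinear, and $\va SwS=\va wS=rjS=u$. Hence it equals $\ell(u)$, that is, $u$ is the $*$-inverse of $u^*$.

For any $g:B\lora I$ we have $B\ot g=(\va\ot g\ot B\ot\va)\Delta_{B\ot B}$. Compose this with the coalgebra morphism $\si$, and use $(\va\ot g)\si=g\ot\va$. The result is
\begin{equation}\label{sig}
(B\ot g)\si=(B\ot\va)\si\bigl(\ell(g)\ot B\bigr).
\end{equation}
Now apply $\va\ot B$ to the equation $jv=cj$ of \eqref{cj}. Using \eqref{cj2}, \eqref{schau} and \eqref{sig} in turn, we get
\begin{align*}
S^2\ell(u^*)=Sv&=(\va\ot B)\si^{-1}(B\ot S)\bigl(B\ot\ell(u^*)\bigr)\Delta\\
&=(B\ot\va)\si\bigl(\ell(u^*)\ot B\bigr)\tau^{-1}\Delta
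=(B\ot u^*)\si\tau^{-1}\Delta .
\end{align*}
Composing on the right with $\ell(u)$ gives \eqref{Ssq}.
\end{proof}

\noindent{\bf Remarks.} Our $u^*$ is the one of \cite[\S2]{hai}. If CQT2 holds, the morphism called $u$ there is also the $*$-inverse of $u^*$, so it agrees with ours. Then \eqref{Ssq} is the formula proved in \cite{hai}. The first assertion of Theorem \ref{central} used neither the multiplicativity of $\si_C$ in $C$ nor its compatibility with $m$ and $\eta$. When $\C$ is a category of modules over a commutative ring and $\si$ is the flip, that assertion says that every almost commutative Hopf algebra has a bijective antipode.

\section{Hopf algebras in abelian categories}\label{sec-ab}

In this section $\C$ is abelian, $\ot$ is additive in each variable, and $B$ is \emph{flat}: the functor $-\ot B$ is exact. Then $B\ot-$ is exact as well, $\C^B$ is abelian, and the forgetful functor to $\C$ is exact. The functor of coinvariants $M^{\co}=\ker(\delta_M-M\ot\eta)$ is left exact, and $(X_0\ot B)^{\co}\cong X$. The following standard fact is proved in the Appendix.

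\begin{lem}\label{exact}
If $0\lora M'\lora M\lora M''\lora0$ is an exact sequence of comodules and $M'$ is cofree, then $M^{\co}\lora (M'')^{\co}$ is an epimorphism.
\end{lem}

\begin{thm}\label{abelian}
For a flat Hopf algebra $B$ in an abelian braided category the following are equivalent.
\begin{itemize}
\item[a)] The antipode is invertible.
\item[b)] For each comodule $N$ there is some isomorphism of comodules $B\ot N\cong N\ot B$.
\item[c)] For each comodule $N$, the comodule $B\ot N$ is cofree.
\item[d)] $(B\ot N)^{\co}\ne0$ for each comodule $N\neq0$.
\end{itemize}
\end{thm}

\begin{proof}
a) implies b) by Theorem \ref{main}, and b) implies c) by Lemma \ref{cofree}. A cofree comodule without coinvariants is zero, and $N$ is a retract of $B\ot N$ in $\C$. So c) implies d).

Assume d), and consider the left exact functor $F(N)=(B\ot N)^{\co}$. By Corollary \ref{coinv}, $\Delta$ and $j$ induce isomorphisms $B\cong F(B^S)$ and $B\cong F(B)$. Since $(B\ot S)\Delta=j$, the morphism $F(S)$ is invertible. Hence $F(\ker S)=0$, and so $\ker S=0$. Let $Q$ be the cokernel of $S:B^S\lora B$. The sequence
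\[
0\lora B\ot B^S\lora B\ot B\lora B\ot Q\lora0
\]
is exact, and its first term is cofree by Lemma \ref{cofree}. By Lemma \ref{exact}, $F(Q)$ is the cokernel of $F(S)$, which is zero. Hence $Q=0$.
\end{proof}

Now let $B$ be an ordinary Hopf algebra over a field $k$. Applied to the opposite of the category of vector spaces, the theorem says that $S$ is bijective if and only if $B\ot N$ is free for every right module $N$. For comodules we can say more. Recall that injective comodules are the direct summands of cofree ones. A finite-dimensional comodule $N$ has a dual $N^*$, with colinear maps $\mathrm{ev}:N^*\ot N\lora k$ and $\mathrm{db}:k\lora N\ot N^*$.

\begin{thm}\label{field}
For a Hopf algebra $B$ over a field the following are equivalent.
\begin{itemize}
\item[a)] The antipode is bijective.
\item[b)] The injective comodules form a two-sided tensor ideal.
\item[c)] For each simple comodule $N$ there is a comodule $M$ with $(M\ot N)^{\co}\neq0$.
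\end{itemize}
\end{thm}

\begin{proof}
If a) holds, then $N\ot B$ and $B\ot N$ are cofree for all $N$, whence b).

Assume b), and let $N$ be simple. The kernel of the surjection $B\ot\mathrm{ev}:B\ot N^*\ot N\lora B$ is $B\ot\ker(\mathrm{ev})$, which is injective. So the surjection splits. As $B^{\co}=k$, the comodule $M=B\ot N^*$ satisfies c).

Assume c). The coaction embeds $M$ in $M_0\ot B$, so $(M\ot N)^{\co}$ embeds in $M\ot(B\ot N)^{\co}$. Thus $(B\ot N)^{\co}\ne0$ for all simple $N$. Every nonzero comodule contains a simple one, so condition d) of Theorem \ref{abelian} holds.
\end{proof}

\begin{cor}\label{green}
If $N^*\ot N\cong N\ot N^*$ for every simple comodule $N$, then $S$ is bijective. In particular, $S$ is bijective if the Green ring of finite-dimensional comodules is commutative.
\end{cor}

\begin{proof}
The element $\mathrm{db}(1)$ is a nonzero coinvariant, so c) holds with $M=N^*$. For the second assertion, use the Krull--Schmidt theorem.
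\end{proof}

\noindent{\bf Remarks.} Theorem \ref{field} contains Larson's theorem on cosemisimple Hopf algebras \cite{larson}, since in that case all comodules are injective. Over a field, $(B\ot N)^{\co}$ is the cotensor product of $N$ and $B$ along $S$. It follows from \cite[\S2]{chir} that $S$ is bijective if this functor is both exact and faithful. Theorem \ref{abelian} asks only that it annihilate no nonzero comodule. We do not know whether naturality can be dropped from Theorem \ref{main} without any hypothesis on $\C$.

\section{Constructing one-sided Hopf monads with symmetric module categories}\label{sec-exam}

We recall some facts from \cite{blv}. Let $U:\D\lora\mathcal E$ be a monadic strong monoidal functor, with structure isomorphisms $J_{M,N}:UM\ot UN\lora U(M\ot N)$ and left adjoint $L$. Then $T=UL$ is a bimonad whose category of modules is equivalent to $\D$. The \emph{left Hopf operator} $L(X\ot UM)\lora LX\ot M$ is the adjoint of
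\[
X\ot UM\lora ULX\ot UM\stackrel{J}{\lora}U(LX\ot M).
\]
The \emph{right Hopf operator} $L(UM\ot X)\lora M\ot LX$ is defined symmetrically. The bimonad $T$ is left (right) Hopf if and only if the left (right) Hopf operator is invertible \cite[Theorem 2.15]{blv}. If $\D$ and $\mathcal E$ are closed, this is equivalent to $U$ preserving left (right) internal Homs \cite[\S3]{blv}.

For the bimonad $-\ot B$ of a Hopf algebra, the two operators are the module versions of $\theta$ and $\theta'$. Corollary \ref{braided} thus says that such a bimonad is Hopf on both sides if its module category is braided. For a general bimonad with braided module category, one Hopf condition implies the other when $\mathcal E$ has duals \cite[\S8]{bv}, and also when $U$ is a braided functor (cf.\ \cite[\S3]{flp}). Without such a hypothesis the implication fails.

\begin{thm}\label{monad}
There is a bimonad on a finite semisimple symmetric monoidal category which is left Hopf but not right Hopf, and whose modules form a finite semisimple symmetric monoidal category.
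\end{thm}

\begin{proof}
Let $k$ be a field of characteristic different from $2$. For a finite commutative monoid $\Gamma$ with zero, let $\V(\Gamma)$ be the category of finite-dimensional vector spaces graded by $\Gamma\setminus\{0\}$. In forming tensor products we discard the component of degree $0$. The flip makes $\V(\Gamma)$ symmetric. We denote its simple objects by their degrees. Put
\begin{align*}
\D&=\V(\{1,g,x,0\}),&& g^2=1,\quad gx=x,\quad x^2=0,\\
\mathcal E&=\V(\{1,x_+,x_-,0\}),&& x_+^2=x_-^2=x_+x_-=0 .
\end{align*}
Define a linear functor $U:\D\lora\mathcal E$ by $U(1)=U(g)=1$ and $U(x)=x_+\oplus x_-$. On simple objects let $J$ be the identity, except that $J_{g,x}$ acts by $\pm1$ on $x_\pm$.

The coherence condition for $J$ on a triple of simple objects is trivial if $x$ does not occur, and it is vacuous if $x$ occurs more than once. If $x$ occurs once, it says that $h\mapsto J_{h,x}$ and $h\mapsto J_{x,h}$ are commuting representations of the group $\{1,g\}$, which is true. So $U$ is strong monoidal.

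The left adjoint is given by $L(1)=1\oplus g$ and $L(x_\pm)=x$. The unit of the adjunction is the diagonal on $1$ and the inclusion on $x_\pm$. Being exact and faithful, $U$ is monadic.

It suffices to examine the Hopf operators on simple objects $X,M$. For $M\in\{1,g\}$, the left operator involves only identity components of $J$, and it is the evident isomorphism. For $M=x$ and $X=x_\pm$, its source and target are zero. For $M=x$ and $X=1$, both operators are maps
\[
L(x_+)\oplus L(x_-)=x\oplus x\lora x\oplus x .
\]
Their matrix entries are the scalars by which $J_{h,x}$, respectively $J_{x,h}$, acts on $x_\pm$, for $h=1,g$. The left and the right operator are therefore
\[
\begin{pmatrix}1&1\\1&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The first is invertible and the second is not.
\end{proof}

We turn to bialgebroids. Let $A$ be a $k$-algebra and let $H$ be a ring over $A\ot A^{\op}$. Bialgebroid structures on $H$ correspond to monoidal structures on the category of $H$-modules for which the forgetful functor to $A$-bimodules is strict monoidal \cite{schau}. The two Hopf conditions for $H$ are those for its bimonad \cite[\S7]{blv}.

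\begin{lem}\label{ring}
Over any field there are finite-dimensional algebras $A\subsetneq E$ with the following properties.
\begin{itemize}
\item[1)] The multiplication $E\ot_AE\lora E$ is bijective.
\item[2)] As left $A$-modules, $\Hom_A(E,A)=\Ext^1_A(E,A)=0$.
\item[3)] As right $A$-modules, $\Hom_A(E,A)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $W=M_3(k)$, and let $K\subset W$ be the subalgebra spanned by $e_{11},e_{12},e_{13}$ and $e_{22}+e_{33}$. Since $e_{11}W\subset K$, in $W\ot_KW$ we have
\[
a\ot b=\sum_iae_{i1}\ot e_{1i}b=\sum_i ae_{i1}e_{1i}b\ot1=ab\ot1 .
\]
So $W\ot_KW\cong W$. Consequently a left $K$-linear map $W\lora K\subset W$ is $W$-linear, hence is right multiplication by some $z$ with $Wz\subset K$. The first and third rows of $e_{2i}z\in K$ vanish, which forces $e_{2i}z=0$ for all $i$. Thus $z=0$, and $\Hom_K(W,K)=0$ for left modules.

Take $A=K\ot K$ and $E=W\ot W$. Then 1) is clear. The K\"unneth formula gives
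\[
\Ext^n_A(E,A)\cong\bigoplus_{p+q=n}\Ext^p_K(W,K)\ot\Ext^q_K(W,K),
\]
which vanishes for $n\le1$. For 3), use left multiplication by $e_{11}\ot e_{11}$.
\end{proof}

\begin{thm}\label{algebroid}
Over any field there is a finite-dimensional bialgebroid which satisfies exactly one of the two Hopf conditions, and whose modules form a symmetric monoidal category.
\end{thm}

\begin{proof}
Let $\D$ be the category of linear maps $M=(M_t\to M_1)$. These are the presheaves of vector spaces on the ordered monoid $\{1<t\}$ with $t^2=t$. Day convolution makes $\D$ a closed symmetric monoidal category. The representable objects are the unit $P_1=(0\to k)$ and $P_t=(k\stackrel{=}{\to}k)$. Every object is a direct sum of copies of $P_1$, $P_t$ and $Q=P_t/P_1$. We have $N\ot P_t=N_1\ot_kP_t$, and so the internal Homs out of the representables are
\[
[P_1,M]=M,\qquad [P_t,M]=M_t\ot_kP_t .
\]
The evaluation for the latter is the canonical morphism $M_t\ot_kP_t\lora M$.

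Take $A\subset E$ as in Lemma \ref{ring}. By 1), the inclusion $A\subset E$ is a strong monoidal functor from $\{1<t\}$ to $A$-bimodules. By the universal property of Day convolution \cite{ik}, it extends to a cocontinuous linear strong monoidal functor $U$ on $\D$, with
\[
UP_1=A,\qquad UP_t=E,\qquad UQ=E/A .
\]
Explicitly, $UM$ is the pushout of $M_1\ot A\longleftarrow M_t\ot A\lora M_t\ot E$. As a vector space it is naturally isomorphic to $(M_1\ot A)\oplus(M_t\ot E/A)$. So $U$ preserves limits, and its underlying functor to vector spaces is represented by a finite-dimensional projective generator. Hence $\D$ is equivalent to the category of modules over a finite-dimensional bialgebroid over $A$, with forgetful functor $U$.

The two internal Homs of $A$-bimodules consist of the right linear and of the left linear maps. The first is not preserved by $U$, because $[P_t,P_1]=0$ while there is a nonzero right linear map $E\lora A$.

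We show that the second is preserved, that is, that the comparison map
\[
U[N,M]\lora\Hom_A(UN,UM)
\]
into the left linear maps is bijective. Both sides turn colimits in $N$ into limits, and the case $N=P_1$ is trivial. So let $N=P_t$. Both sides then preserve direct sums in $M$, and three cases remain.
\begin{itemize}
\item For $M=P_1$ the map is $0\lora\Hom_A(E,A)$, which is bijective by 2).
\item For $M=P_t$ it is the map $E\lora\Hom_A(E,E)$ given by right multiplication, which is bijective by 1).
\item For $M=Q$ it is the preceding map followed by $\Hom_A(E,E)\lora\Hom_A(E,E/A)$, which is bijective by 2).\qedhere
\end{itemize}
\end{proof}

\appendix
\section*{Appendix: The proof of Lemma \ref{exact}}

For a comodule $M$ consider the beginning of the cobar complex,
\[
M\stackrel{\partial^0}{\lora}M\ot B\stackrel{\partial^1}{\lora}M\ot B\ot B,
\]
where
\[
\partial^0=\delta_M-M\ot\eta,\qquad \partial^1=\delta_M\ot B-M\ot\Delta+M\ot B\ot\eta .
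\]
Coassociativity and $\Delta\eta=\eta\ot\eta$ give $\partial^1\partial^0=0$. The kernel of $\partial^0$ is $M^{\co}$. Put $H^1(M)=\ker\partial^1/\operatorname{im}\partial^0$. Since $B$ is flat, the given exact sequence of comodules yields an exact sequence of complexes, and hence an exact sequence
\[
M^{\co}\lora(M'')^{\co}\lora H^1(M').
\]
It remains to see that $H^1(X_0\ot B)=0$. For $M=X_0\ot B$, the counit axiom gives
\[
(X\ot\va\ot B\ot B)\,\partial^1+\partial^0\,(X\ot\va\ot B)=\id_{M\ot B}.
\]
So $\ker\partial^1\subset\operatorname{im}\partial^0$, as required.\qed

\end{document}
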